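# An $(\infty,n)$-category of conically smooth stratified bordisms and its homotopy type

Claude

*Autonomous unpublished manuscript*

## Abstract

Freire de Andrade recently constructed a symmetric monoidal $(\infty,1)$-category of conically smooth stratified bordisms whose underlying spaces are topological manifolds, and left the extended version open. We construct such an $(\infty,n)$-category for every $n$, allowing arbitrary conically smooth singularities of bounded dimension and discrete defect labels. It is a Segal space on a poset of cubes, and we prove the conjecture that this poset localizes to $\Theta_n^{\mathrm{op}}$.

We then compute its classifying space. It is $\Omega^{\infty-n}$ of the colimit, over the allowed local models $U$, of the Spanier–Whitehead duals of the one-point compactifications $U^+$. This extends the Galatius–Madsen–Tillmann–Weiss theorem to stratified spaces and classifies invertible extended defect theories.

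**Keywords:** conically smooth stratified spaces, higher categories, defects, Madsen–Tillmann spectra.

## 1. Introduction

A topological field theory with defects assigns invariants to spacetimes divided into labelled strata. Formally, it is a symmetric monoidal functor on a category of stratified bordisms [CRS]. To express the locality of such a theory one must cut spacetime in several directions, which calls for an $(\infty,n)$-category. To classify the invertible theories one must know the classifying space of that category.

Freire de Andrade [FdA] treats cuts in one direction. The main theorem of that thesis produces a symmetric monoidal $(\infty,1)$-category of conically smooth stratified topological $d$-manifolds, modelled on a category of basics $\mathsf{Bsc}_d^{\mathcal S_{d-1}}$ whose links are stratified spheres. For several directions, Chapter 6 of the thesis conjectures a cubical model of $(\infty,n)$-categories. It also proposes a bordism object which, as it points out, is not yet a functor. We settle both problems, remove the restriction to topological manifolds, and determine the classifying space.

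### Main results

Let $\square_n$ be the poset of [FdA, Chapter 6]. An element specifies a finite union of intervals along which to cut the first coordinate and, independently in each gap, an element of $\square_{n-1}$. Remembering only the pattern of cuts gives a functor $\gamma_n\colon\square_n\to\Theta_n^{\mathrm{op}}$.

**Theorem A (Cubical models for $(\infty,n)$-categories).** *The functor $\gamma_n$ exhibits $\Theta_n^{\mathrm{op}}$ as the $\infty$-categorical localization of $\square_n$ at the morphisms it sends to identities. Restriction along $\gamma_n$ is a Quillen equivalence from Rezk's complete Segal $\Theta_n$-spaces to complete Segal $\square_n$-spaces.*

The case $n=1$ is the first main theorem of [FdA], and the general case is its conjecture. The proof is in Section 2.

A *defect datum* is a right fibration $\mathcal B\to\mathsf{Bsc}$ with discrete fibres, supported on basics of bounded dimension. It lists the allowed singularities and decorates their strata with data such as labels and orientations.

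**Theorem B (The stratified bordism $(\infty,n)$-category).** *For every defect datum $\mathcal B$ and every $n\ge0$, Construction 4.2 defines a symmetric monoidal Segal $\square_n$-space $\mathsf{Bord}_n^{\mathcal B}$. Its $k$-morphisms, for $k\le n$, are represented by compact stratified bordisms with corners $M$ with a $\mathcal B$-structure on $M\times\mathbb R^{n-k}$. Moreover:*

1. *For $n\geq1$, the endomorphisms of $\emptyset$ form $\mathsf{Bord}_{n-1}^{\mathcal B}$. The space $\mathsf{Bord}_0^{\mathcal B}$ is $\coprod_{[M]}B\mathrm{Aut}(M)$, taken over compact $\mathcal B$-manifolds.*
2. *For $n=1$ and $\mathcal B=\mathsf{Bsc}_d^{\mathcal S_{d-1}}$, it is equivalent to the symmetric monoidal interval Segal space of [FdA].*

When $\mathcal B$ has dimension $d$, the case $n=d$ is the fully extended category. The proof is in Section 4.

An open embedding $U\to V$ induces a collapse map $V^+\to U^+$, and hence a map $\mathbb D(U^+)\to\mathbb D(V^+)$ of Spanier–Whitehead duals. Define
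$$\mathsf{MT}\mathcal B=\operatorname*{colim}_{U\in\mathcal B}\ \mathbb D(U^+).$$

**Theorem C (The homotopy type).** *For every defect datum $\mathcal B$ and every $n\ge1$, the classifying space of the bordism category is given, as an $E_\infty$-space, by*
$$\|\mathsf{Bord}_n^{\mathcal B}\|\simeq\Omega^{\infty-n}\mathsf{MT}\mathcal B.$$

For smooth $d$-manifolds, $\mathcal B\simeq BO(d)$ and $\mathsf{MT}\mathcal B=MTO(d)$. To our knowledge, Theorem C is new already for $n=1$ and the basics of [FdA]. It is proved in Section 5, with conical smoothness understood as in Convention 3.1.

*Why does the construction work on all of $\square_n$?* We do not confine a bordism to a rectangle. Each $R\in\square_n$ determines a closed subset of $\mathbb R^n$ together with regularity conditions along it, and we take germs along that subset. Increasing $R$ shrinks the subset and weakens the conditions, so functoriality is automatic.

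*Why do one-point compactifications appear?* An open subset of a fixed space $X$, together with a proper map to $\mathbb R^n$, is the same as a pointed map $X^+\to S^n$. Once the cuts are forgotten, the moduli space of bordisms is the colimit of these mapping spaces over all $X$.

### Related work

The first relevant body of work concerns smooth bordism categories. Our submersion conditions descend from those of Lurie [Lu] and Calaque–Scheimbauer [CS]. Other recent constructions are due to Grady–Pavlov [GP3], who also use germs, and to Haugseng–Nikolaus [HN].

The smooth case of Theorem C is due to Galatius–Madsen–Tillmann–Weiss [GMTW] for $n=1$. The extended versions are due to Bökstedt–Madsen [BM] and Schommer-Pries [SP]; see also [GP2]. From these papers and [GRW] we take the strategy of removing cuts one direction at a time. Resolving bordisms by bordisms lying in a fixed space is close in spirit to the locality theorem of [GP1].

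The second concerns singularities. Genauer [Ge] and Perlmutter [Per] compute non-extended classifying spaces for corners and for Baas–Sullivan singularities, respectively. Extended categories with singularities are sketched in [Lu, §4.3], and Stewart [St] treats domain walls. Masuda [Ma] and Peng [Pen] study such categories with versions of the cobordism hypothesis as input. We use no form of that hypothesis.

The third concerns the categorical model. As recorded in [FdA], the poset $\square_n$, its expected localization, and the use of [BBP] to prove Segal conditions are ideas of Araújo and Boavida de Brito. Lemma 4.5 adapts the one-direction gluing argument of [FdA]. The proof of Theorem A combines a criterion of Hinich [Hin] and Mazel-Gee [MG] with the covering argument used for intervals in [FdA] and [KSW]. The new step is to apply that argument to whole chains.

### Outline

Section 2 treats cubes. Section 3 introduces families of stratified spaces and their pullbacks. Section 4 constructs the bordism category, and Section 5 computes its homotopy type. Section 6 records what remains open, and the appendix collects facts about sheaves on manifolds. Limits and colimits of spaces and spectra are homotopy limits and colimits throughout.

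## 2. Cubical models for $(\infty,n)$-categories

We show that the lifts of any chain in $\Theta_n^{\mathrm{op}}$ form a contractible poset, and deduce Theorem A. We identify the open unit interval with $\mathbb R$.

**Definition 2.1.** A *cut set* is a nonempty finite disjoint union $K\subset\mathbb R$ of compact intervals of positive length. Its *gaps* are the bounded components of $\mathbb R\setminus K$, and its *hull* is its convex hull.

Set $\square_0=*$. An object of $\square_n$ is a tuple $R=(K;(R_\alpha))$ consisting of a cut set $K$ and an object $R_\alpha\in\square_{n-1}$ for each gap $\alpha$. We put $R\le R'$ if $K\supset K'$ and $R_\alpha\le R'_{\alpha'}$ whenever $\alpha\subset\alpha'$. Write $\mathsf{Int}=\square_1$.

If $K$ has gaps $\alpha_1<\dots<\alpha_m$, then
$$\gamma_n(R)=[m](\gamma_{n-1}R_{\alpha_1},\dots,\gamma_{n-1}R_{\alpha_m}),\qquad [m]=\pi_0K.$$
Let $\mathcal W$ be the class of morphisms sent to identities.

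Thus $R$ is a planar tree with a cut set $K_v$ at each vertex $v$ of height less than $n$. A vertex of height $k-1$ is a sequence of successive gaps $(\alpha_1,\dots,\alpha_{k-1})$, and we regard its cut set as lying on the $k$-th axis.

**Lemma 2.2.** *For $\sigma\colon[p]\to\Theta_n^{\mathrm{op}}$, let $L_\sigma$ be the poset of chains $R_0\le\dots\le R_p$ over $\sigma$, ordered by levelwise morphisms in $\mathcal W$. Then $L_\sigma$ is weakly contractible.*

*Proof.* A morphism of $\Delta^{\mathrm{op}}$ amounts to a monotone, endpoint-preserving map between the sets of complementary intervals of two cut sets. A lift of $\sigma$ is therefore a family $J=(J_a)_{a\in A}$ of nonempty open intervals, one for each complementary component of each cut set of each $R_i$. The finite set $A$ depends only on $\sigma$. So does the list of constraints, which are of three kinds:

- $J_a$ is a left half-line, is bounded, or is a right half-line;
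- $\sup J_a<\inf J_b$;
- $J_a\subset J_b$.

The order on $L_\sigma$ is componentwise inclusion.

To see that a lift exists, choose $R_p$ and work backwards. Inside each complementary interval at the root of $R_i$, place the prescribed number of intervals with disjoint closures, the two extreme ones being half-lines. Repeat recursively for every new gap that lies in a gap of $R_i$. Make arbitrary choices above the other new gaps. This produces $R_{i-1}$.

Now put $U(J)=\prod_aJ_a\subset\mathbb R^A$ and $Y=\bigcup_JU(J)$. The set of pairs $(J,x)$ with $x\in U(J)$ is defined by linear inequalities in $x$ and the finite endpoints of the $J_a$. Its projection $Y$ is therefore convex.

If $x\in U(J)\cap U(J')$, then $(J_a\cap J'_a)_a$ again satisfies the constraints. Hence $\{J:x\in U(J)\}$ is cofiltered for every $x\in Y$. Lemma A.1 gives
$$|L_\sigma|\simeq\operatorname*{colim}_JU(J)\simeq Y\simeq *.\qquad\blacksquare$$

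*Proof of Theorem A.* The $p$-th space of Rezk's classification diagram of $(\square_n,\mathcal W)$ is $\coprod_\sigma|L_\sigma|$. By Lemma 2.2, this diagram is levelwise equivalent to the nerve of $\Theta_n^{\mathrm{op}}$. That nerve is a complete Segal space, because $\Theta_n$ has no nonidentity isomorphisms. The classification diagram presents the localization [MG, Theorem 3.8], which proves the first assertion.

The functor $\gamma_n^*$ is left Quillen for the injective model structures. By the first assertion and [HTT, Proposition 4.2.4.4], its derived functor is fully faithful, with image the functors inverting $\mathcal W$. It is thus a Quillen equivalence onto the Bousfield localization at $\mathcal W$. It remains one after we localize both sides at Rezk's Segal and completeness maps [Hir, Theorem 3.3.20]. $\blacksquare$

Accordingly, a *(complete) Segal $\square_n$-space* is a functor to spaces that inverts $\mathcal W$ and induces a (complete) Segal $\Theta_n$-space $X$. Write $\Sigma c=[1](c)$. The Segal conditions of [Re] then say that, for $1\le k\le n$ and $0<i<m$,
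$$X(\Sigma^{k-1}[m](c_1,\dots,c_m))\simeq X(\Sigma^{k-1}[i](c_1,\dots,c_i))\underset{X(\Sigma^{k-1}[0])}{\times}X(\Sigma^{k-1}[m-i](c_{i+1},\dots,c_m)).\tag{1}$$
The associated $(\infty,n)$-category is the completion of $X$, and its classifying space is $\|X\|=\operatorname{colim}X$.

## 3. Conically smooth stratified spaces

After fixing conventions, we prove a pullback lemma. Almost every deformation used later is an instance of it.

### 3.1 Submersions

Our spaces are those of Ayala–Francis–Tanaka [AFT], second countable and stratified by connected strata. They are glued from *basics* $\mathbb R^i\times\mathsf C(Z)$ with $Z$ compact, and they admit partitions of unity [AFT, Lemma 7.1.1].

Each space $X$ has an *unzip* $\widetilde X\to X$, a smooth manifold with corners [AFT, §7]. Over a basic it is $\mathbb R^i\times[0,\infty)\times\widetilde Z$, or $\mathbb R^i$ if $Z=\emptyset$.

**Convention 3.1.** We take conical smoothness to include smoothness on unzips. Thus an isomorphism is a stratified homeomorphism that lifts to a diffeomorphism of unzips, and a map to a manifold is conically smooth when it is smooth on the unzip.

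The vector fields and flows of [AFT, §8] and [FdA, Chapter 4] live on the unzip and presuppose this regularity. We make it explicit because continuity of difference quotients along strata would not suffice. It would admit $u+s^2\sin(u/s^3)$ on $\mathbb R\times[0,\infty)$, for which Lemma 3.2(a) fails. The construction of $\mathsf{Bord}_n^{\mathcal B}$ and the proof of its Segal conditions use neither this convention nor that lemma.

A map $g\colon X\to N$ to a manifold is a *submersion at $x$* if $x$ lies in a *product chart*. This means an open embedding $F\times V\to X$ over an open set $V\subset N$.

**Lemma 3.2.** *Let $g\colon X\to N$ be a conically smooth map to a manifold.*

*(a) The map $g$ is a submersion at $x$ if and only if its restriction to the stratum through $x$ is.*

*(b) If $g$ is a submersion, then every compact subset of a fibre lies in a single product chart.*

*Proof.* (a) One direction is clear. For the other, take $N=\mathbb R^m$ and a basic centred at $x$. Split its Euclidean coordinates as $u=(u',u'')$, with $\partial g/\partial u'$ invertible at $x$. On the unzip, $g(u,0,z)$ is independent of $z$. By the inverse function theorem with parameters and the compactness of $\widetilde Z$, the map $(u,s,z)\mapsto(g,u'',s,z)$ is an open embedding near $0\times0\times\widetilde Z$. It descends to the required chart.

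(b) This is the argument for the Ehresmann theorem in [FdA, Chapter 4]. Lift coordinate vector fields of $N$ in product charts, and patch the lifts with a partition of unity. The resulting parallel vector fields have flows [AFT, Lemma 8.1.3], defined for a uniform time near the compact set. Composing these flows gives the chart. $\blacksquare$

### 3.2 Defect data

By [AFT, §1.2], a defect datum $\mathcal B$ is equivalent to a sheaf of sets $\theta$ on stratified spaces and open embeddings with two properties:

- smoothly isotopic embeddings induce the same map;
- $\theta(X)=\emptyset$ when $\dim X$ exceeds a fixed bound.

A *$\mathcal B$-manifold* is a pair $(X,\xi)$ with $\xi\in\theta(X)$. Smooth families of structure-preserving open embeddings make these into an $\infty$-category $\mathsf{Mfd}(\mathcal B)$. The category $\mathcal B$ is its full subcategory of basics.

A *$\theta$-structure on a submersion* $p\colon W\to S$ is a choice of $\xi_s\in\theta(W_s)$ for each $s$, constant in every product chart over a connected base. By isotopy invariance and the sheaf property, it suffices to check constancy on one cover by product charts.

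### 3.3 Families and their pullbacks

**Definition 3.3.** Let $S$ be a manifold and let $O\subset S\times\mathbb R^n$ be open. A *family over $O$* is a proper conically smooth map $(p,f)\colon W\to O$ in which $p$ is a submersion equipped with a $\theta$-structure. Put
$$q_j=(p,f_j,\dots,f_n),\qquad q_{n+1}=p.$$
For $y\in O$, let $r_W(y)=0$ if the fibre over $y$ is empty. Otherwise, let $r_W(y)$ be the least $j\ge1$ such that $q_j$ is a submersion along that fibre.

By properness, the sets $\{r_W\le j\}$ are open.

**Definition 3.4.** Let $\phi\colon O'\to O$ be smooth, with $O'\subset S'\times\mathbb R^n$ open. We call $\phi$ *$j$-vertical at $y$* if the following hold near $y$:

- its components in $S,x_j,\dots,x_n$ form a map $\bar\phi$ that does not depend on $x_1,\dots,x_{j-1}$;
- $\det(\partial\phi_a/\partial x_b)_{a,b<j}>0$.

Every map is $1$-vertical and, by convention, $0$-vertical. A smooth family of orientation-preserving local diffeomorphisms of $\mathbb R^n$ is $(n+1)$-vertical. A change of parameters $S'\to S$ is $j$-vertical for every $j$.

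**Lemma 3.5.** *Let $W$ be a family over $O$. Suppose that for each $y\in O'$ there is some $j\ge r_W(\phi(y))$ such that $\phi$ is $j$-vertical at $y$. Then $\phi^*W=O'\times_OW$ is canonically a family, and $r_{\phi^*W}(y)\le j$ for every such $j$. The construction commutes with changes of parameters on either side.*

*Proof.* Properness is preserved by base change, and the rest is local on $O'$. Assume $j\ge1$ and put $m=n-j+1$. After shrinking, $q_j\colon W\to S\times\mathbb R^m$ is a submersion.

Its pullback along $\bar\phi$ is again a submersion. Indeed, a change of product charts $(z,b)\mapsto(h(z,b),b)$ pulls back to $(z,b')\mapsto(h(z,\bar\phi(b')),b')$, and likewise for its inverse. Near $y$, the map $\phi$ is an open embedding followed by $\bar\phi\times\mathrm{id}_{\mathbb R^{j-1}}$. So $\phi^*W$ is open in $\bar\phi^*W$. The fibre product therefore exists, and $q_j$ is a submersion on it.

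For the structure, let $\theta^m=\theta(-\times\mathbb R^m)$. Then $\theta$-structures on $p$ correspond to $\theta^m$-structures on $q_j$. Over a chart $F\times U\times V$, with $U\subset S$ connected and $V\subset\mathbb R^m$ a box, both are elements of $\theta(F\times V)\cong\theta^m(F)$. These identifications are compatible, because a change of charts $(z,v)\mapsto(h_{s,v}(z),v)$ is locally isotopic to $h_{s,v_0}\times\mathrm{id}$. We pull back the $\theta^m$-structure along $\bar\phi$.

Suppose that two indices $i<j$ both apply at $y$. In a product chart for $q_i$, the two resulting structures differ by the local diffeomorphism that $\phi$ induces on the coordinates $x_i,\dots,x_{j-1}$. Its Jacobian is a quotient of two positive determinants. It is therefore locally isotopic to an inclusion, and the two structures agree. The last assertion is clear from this description. $\blacksquare$

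The hypothesis of Lemma 3.5 is open in $y$, so the lemma also applies to germs along closed sets.

## 4. An $(\infty,n)$-category of conically smooth stratified bordisms

We attach a stack to any prescription of regularity on $\mathbb R^n$. Sliding the cuts will show that $\mathcal W$ is inverted, and inserting a concordance into a cut will give the Segal conditions. The realization $|-|$ of a stack is recalled in the appendix.

### 4.1 The construction

**Definition 4.1.** A *level function* is a function $\ell\colon\mathbb R^n\to\{0,\dots,n+1,\infty\}$ whose *core* $\{\ell<\infty\}$ is closed. Let $\mathcal G(\ell)(S)$ be the groupoid of germs, along $S\times\mathrm{core}(\ell)$, of families satisfying $r_W(s,x)\le\ell(x)$.

Germs along a closed subset of a manifold glue over relatively open covers of that subset [HTT, §7.1.5]. In particular, $\mathcal G(\ell)$ is a stack. If $\ell\le\ell'$, there is a restriction map $\mathcal G(\ell)\to\mathcal G(\ell')$. We write $\Psi_n=\mathcal G(n+1)$ for the stack of all families over $S\times\mathbb R^n$.

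**Construction 4.2.** For $n=0$, put $\ell_*=1$. For $R=(K;(R_\alpha))\in\square_n$, put
$$\ell_R(x)=\begin{cases}1,&x_1\in K,\\ 1+\ell_{R_\alpha}(x_2,\dots,x_n),&x_1\text{ lies in the gap }\alpha,\\ \infty,&\text{otherwise.}\end{cases}$$
By induction, the core is closed and $R\le R'$ implies $\ell_R\le\ell_{R'}$. Define
$$\mathsf{Bord}_n^{\mathcal B}(R)=|\mathcal G(\ell_R)|.$$

For a pointed set $\langle m\rangle$, use instead families with a locally constant colouring $W\to\{1,\dots,m\}$. Pointed maps act by recolouring, and by discarding whatever is sent to the basepoint. The coloured stack is equivalent to $\mathcal G(\ell_R)^m$. This makes $\mathsf{Bord}_n^{\mathcal B}$ a commutative monoid under disjoint union.

**Observation 4.3.** Suppose that $R$ has the shape of a $k$-cell with $k<n$, so that its last cut set is an interval $A$. Contract $(x_{k+1},\dots,x_n)$ linearly to a point of $A\times\mathbb R^{n-k-1}$. This homotopy is $j$-vertical for $j\le k+1$ and does not increase $\ell_R$. Hence every $k$-morphism deforms to one of the form $M\times\mathbb R^{n-k}$. The part of $M$ over the product of the first $k$ hulls is a compact bordism with corners.

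### 4.2 Sliding the cuts

**Lemma 4.4.** *(a) If $R\le R'$ lies in $\mathcal W$, then $\mathcal G(\ell_R)\to\mathcal G(\ell_{R'})$ is a weak equivalence.*

*(b) The restriction $\mathcal G(\min(\ell_R,n+1))\to\mathcal G(\ell_R)$ is a weak equivalence.*

*Proof.* Fix a vertex $v=(\alpha_1,\dots,\alpha_{k-1})$. Let $h\colon\mathbb R\to\mathbb R$ be smooth with $h'>0$, and suppose it maps each component of $K_v$ into itself. Put $h_t=(1-t)\,\mathrm{id}+th$ for $t\in[0,1]$. Then $h_t$ maps each component into itself. It maps each gap into the union of that gap and its two neighbouring components.

Choose $\chi_i\colon\mathbb R\to[0,1]$ equal to $1$ near $\overline{\alpha_i}$, and supported in the interior of the union of $\alpha_i$ and its two neighbouring components. Let $\chi=\prod_{i<k}\chi_i(x_i)$. The *slide* at $v$ is
$$\phi_t(x)=(x_1,\dots,x_{k-1},\,h_{t\chi}(x_k),\,x_{k+1},\dots,x_n).$$
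It is a family of orientation-preserving open embeddings.

We claim that at each point $x$ of the core, $\ell_R(\phi_tx)\le\ell_R(x)$ and the slide is $\ell_R(x)$-vertical. Off the support of $\chi$ this is clear. On the support there are two cases.

- Suppose $x_i\in\alpha_i$ for all $i<k$. Then $\chi=1$ nearby, so the slide is $j$-vertical for every $j$. The level either stays the same or drops to $k$.
- Otherwise, let $i$ be the first index with $x_i\notin\alpha_i$. Both levels equal $i$. The functions $\chi_1,\dots,\chi_{i-1}$ are locally constant at $x$, so the slide is $i$-vertical.

By Lemma 3.5, $\phi_t^*$ is thus a smooth homotopy starting at the identity, both on $\mathcal G(\ell_R)$ and on $\mathcal G(\min(\ell_R,n+1))$.

(a) A morphism in $\mathcal W$ is a composite of morphisms that shrink a single cut set $K_v$ to $K'_v$. For such a morphism, choose a diffeomorphism $h$ carrying each component of $K_v$ onto the corresponding component of $K'_v$. Then $\phi_t$ is a slide for both $R$ and $R'$, and $\ell_{R'}\circ\phi_1=\ell_R$. So $\phi_1^*$ is a smooth homotopy inverse to restriction.

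(b) At each vertex $v$, choose $h$ with image in the hull of $K_v$. Apply the slides in order of increasing height. At $t=1$ the composite embeds $\mathbb R^n$ in the core, so pullback along it is a smooth homotopy inverse. $\blacksquare$

### 4.3 The Segal conditions

**Lemma 4.5.** *Let $\ell^-$ and $\ell^+$ be level functions, let $1\le k\le n$, and let $a<b$. Suppose that:*

- *$\ell^-\le\ell^+$ on $\{x_k\le b\}$, and $\ell^+\le\ell^-$ on $\{x_k\ge a\}$;*
- *at each point of $\{a\le x_k\le b\}$, their common value is at most $k$ or is $\infty$.*

*Put $\ell=\min(\ell^-,\ell^+)$ and $\ell^0=\max(\ell^-,\ell^+)$. Then restriction gives an equivalence*
$$|\mathcal G(\ell)|\simeq|\mathcal G(\ell^-)|\times_{|\mathcal G(\ell^0)|}|\mathcal G(\ell^+)|.$$

*Proof.* By Lemma A.4, the right side is the realization of the stack $P$ of triples $(W^-,V,W^+)$. Here $W^\pm\in\mathcal G(\ell^\pm)(S)$, and $V\in\mathcal G(\ell^0)(S\times\mathbb R)$ comes with identifications of $V_0$ and $V_1$ with the restrictions of $W^-$ and $W^+$. We must show that the map $c\colon\mathcal G(\ell)\to P$, given by constant $V$, is a weak equivalence.

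Choose a smooth $\beta\colon\mathbb R\to[0,1]$ that is $0$ on $(-\infty,a+\epsilon]$ and $1$ on $[b-\epsilon,\infty)$. Let $V^\tau$ be the pullback of $V$ along
$$(s,t,x)\longmapsto\big(s,\ (1-\tau)t+\tau\beta(x_k),\ x\big).$$
This map is $j$-vertical for $j\le k$ everywhere, and for all $j$ where $x_k\notin(a,b)$. Hence $V^\tau$ lies in $\mathcal G(\ell^0)$.

Over $x_k<a+\epsilon$ we have $V^\tau_0=V_0$, and over $x_k>a$ we have $\ell^-=\ell^0$. We can therefore glue $W^-$ over $x_k<a+\epsilon$ to $V^\tau_0$ over $x_k>a$. The result $W^{-,\tau}$ lies in $\mathcal G(\ell^-)$ and restricts to $V^\tau_0$. Define $W^{+,\tau}$ symmetrically. Then
$$H_\tau(W^-,V,W^+)=(W^{-,\tau},V^\tau,W^{+,\tau})$$
is a smooth homotopy on $P$ with $H_0=\mathrm{id}$.

The family $V^1$ does not depend on $t$. Define $g\colon P\to\mathcal G(\ell)$ by gluing $W^-$ over $x_k<a+\epsilon$, $V^1$ over $a<x_k<b$, and $W^+$ over $x_k>b-\epsilon$. Then $gc\cong\mathrm{id}$ and $cg\cong H_1$. $\blacksquare$

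**Proposition 4.6.** *$\mathsf{Bord}_n^{\mathcal B}$ is a symmetric monoidal Segal $\square_n$-space.*

*Proof.* It inverts $\mathcal W$ by Lemma 4.4(a). Let $R$ have the shape on the left of (1), and let $A_0<\dots<A_m$ be the components of its cut set in direction $k$. Form $R^-$, $R^+$ and $R^0$ by keeping, respectively, $A_0,\dots,A_i$, then $A_i,\dots,A_m$, then $A_i$ alone.

The functions $\ell_{R^-}$ and $\ell_{R^+}$ satisfy the hypotheses of Lemma 4.5 with $[a,b]=A_i$. Their minimum is $\ell_R$ and their maximum is $\ell_{R^0}$. This proves (1). $\blacksquare$

### 4.4 Endomorphisms of the unit

Let $A_\pm=\pm[1,3]$, and let $\ell_\pm$ equal $1$ over $x_1\in A_\pm$ and $\infty$ elsewhere. For a level function $\lambda\ge1$ on $\mathbb R^{n-1}$, let $\Sigma\lambda$ equal $1$ over $A_-\cup A_+$, equal $1+\lambda$ over $(-1,1)$, and equal $\infty$ elsewhere.

**Lemma 4.7.** *Adjoining the coordinate $f_1=0$ gives a fibre sequence over $(\emptyset,\emptyset)$,*
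$$|\mathcal G(\lambda)|\to|\mathcal G(\Sigma\lambda)|\to|\mathcal G(\ell_-)|\times|\mathcal G(\ell_+)|.$$

*Proof.* Obtain $e_\pm$ from $\ell_\pm$ by lowering the value to $0$ over $\pm[2,3]$. Pullback along $x_1\mapsto(1-t)x_1\pm3t$ contracts $\mathcal G(e_\pm)$ to the empty family. Apply Lemma 4.5 twice, with the intervals $\pm[1,3/2]$. It identifies the homotopy fibre with $|Z|$, where $Z=\mathcal G(\min(e_-,\Sigma\lambda,e_+))$.

Let $Z_0\subset Z$ consist of the families that are empty over $A_-\cup A_+$. Choose an increasing diffeomorphism $h$ with $h(\pm1)=\pm2$ and $h(\pm3)=\pm3$. Pullback along $h_t\times\mathrm{id}$ preserves $Z$ and $Z_0$, and at $t=1$ it carries $Z$ into $Z_0$.

Since $[-1,1]$ is compact, an object of $Z_0$ is an object $W$ of $\mathcal G(\lambda)$ together with a germ of an arbitrary conically smooth function $f_1\colon W\to(-1,1)$. Scaling $f_1$ to $0$ finishes the proof. $\blacksquare$

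### 4.5 Comparison with the interval Segal space

*Proof of Theorem B.* Proposition 4.6 and Observation 4.3 give the first assertions.

Lemma 4.7, with $\lambda=\ell_R$, is natural in $R\in\square_{n-1}$ and in colourings. It therefore identifies the endomorphisms of $\emptyset$. By Lemma 3.2(b), $\Psi_0$ is the stack of fibre bundles of compact $\mathcal B$-manifolds. It is stalkwise equivalent to $\coprod_{[M]}B\mathrm{Aut}(M)$, so Lemma A.2(b) completes the proof of part 1.

For part 2, let $K$ be a cut set with hull $H$. Let $\mathcal G^\partial(K)$ be the stack of families over $S\times H$ for which $(p,f)$ is a submersion over $K$. These families have boundary over $\partial H$. The interval Segal space of [FdA, Chapter 5] realizes the presheaf $E(K)$ of such families embedded in $S\times H\times\mathbb R^N$, with $N\to\infty$. Forgetting the embedding and restricting a germ give maps
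$$E(K)\longrightarrow\mathcal G^\partial(K)\longleftarrow\mathcal G(\ell_K),$$
natural in $K$ and in colourings.

A slide with $h(H)\subset\operatorname{int}H$ gives a smooth homotopy inverse to the right-hand map.

The image of the left-hand map is stalkwise everything, by the Euclidean embedding theorem for spaces with a finite atlas [FdA, Chapter 4]. Consider a family over $S$ that admits an embedding $e_0$. Its presheaf of embeddings contracts over $S$ by the usual homotopy, also used in [FdA]. First move any embedding linearly into the even coordinates of $\mathbb R^\infty$. Then interpolate linearly to $e_0$, placed in the odd coordinates. Parts (b) and (d) of Lemma A.2 now show that the left-hand map is a weak equivalence. $\blacksquare$

## 5. The homotopy type of the stratified bordism category

The proof of Theorem C has three steps. We identify the classifying space with $|\Psi_n|$, show that these spaces form an $\Omega$-spectrum for $n\ge1$, and compute that spectrum.

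We repeatedly use the *zoom* on a Euclidean space,
$$z_t(y)=\frac{y}{\sqrt{1+t|y|^2/\epsilon^2}},\qquad t\in[0,1].$$
It is an isotopy of open embeddings starting at the identity. It maps the open ball $B_\epsilon$ into itself, and $z_1$ has image $B_\epsilon$.

### 5.1 Removing the cuts

Let $K_1,\dots,K_k$ be cut sets with hulls $H_1,\dots,H_k$. Define $\Psi_n(K_1,\dots,K_k)\subset\Psi_n$ by requiring, for each $j\le k$, that
$$r_W\le j\quad\text{over}\quad H_1\times\dots\times H_{j-1}\times K_j\times\mathbb R^{n-j}.$$

**Proposition 5.1.** *For $1\le k\le n$, the inclusions induce an equivalence*
$$\operatorname*{colim}_{K\in\mathsf{Int}}|\Psi_n(K_1,\dots,K_{k-1},K)|\simeq|\Psi_n(K_1,\dots,K_{k-1})|.$$

*Proof.* Write $E=\Psi_n(K_1,\dots,K_{k-1})$, $Q=H_1\times\dots\times H_{k-1}$ and $m=n-k$. The stack $E$ is preserved by pullback along families of orientation-preserving open embeddings of the last $m+1$ coordinates. For $W\in E(S)$, put
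$$\mathrm{Reg}(W)=\{(s,a,y)\in S\times\mathbb R\times\mathbb R^m:\ r_W\le k\text{ on }\{s\}\times Q\times\{(a,y)\}\}.$$
This set is open because $Q$ is compact. By Lemma 3.2(a), it is determined fibrewise over $S$. By the same lemma and Sard's theorem on the countably many strata, it is dense in each fibre.

*Step 1: regularity near an axis.* For $0<\epsilon\le\infty$, define $E_\epsilon(K)\subset E$ by the condition $S\times K\times B_\epsilon\subset\mathrm{Reg}(W)$. Define $E_0(K)$ by the condition $S\times K\times\{0\}\subset\mathrm{Reg}(W)$. The stack in the colimit is $E_\infty(K)$.

Zooming in $y$ shows that $E_\infty(K)\to E_\epsilon(K)$ is a weak equivalence for $\epsilon>0$. The inclusion $\bigcup_{\epsilon>0}E_\epsilon(K)\to E_0(K)$ is a stalkwise equivalence, since $K$ is compact. So $|E_\infty(K)|\simeq|E_0(K)|$.

*Step 2: forgetting $K$.* Let $E^\circ\subset E$ consist of those $W$ for which $\mathrm{Reg}(W)$ meets $\{s\}\times\mathbb R\times\{0\}$ for every $s$. The cut sets inside a nonempty open subset of $\mathbb R$ form a nonempty poset closed under finite unions, which is therefore weakly contractible. Lemma A.3 gives $\operatorname{colim}_K|E_0(K)|\simeq|E^\circ|$.

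*Step 3: moving the axis.* Let $\widetilde E(S)$ consist of pairs $(W,b)$, where $W\in E(S)$ and $b\colon S\times\mathbb R\to\mathbb R^m$ is a smooth map whose graph meets $\mathrm{Reg}(W)$ over every $s$. The shear $y\mapsto y+b(s,a)$ identifies $\widetilde E$ with $E^\circ\times C^\infty(\mathbb R,\mathbb R^m)$. So the map $E^\circ\to\widetilde E$ given by $b=0$ is a weak equivalence.

It remains to show that $\widetilde E\to E$ is a weak equivalence. By parts (c) and (d) of Lemma A.2, it suffices to extend a choice $b_0$, given near a closed set $A\subset S$, to all of $S$. Pick a closed neighbourhood $N$ of $A$ inside the domain of $b_0$.

Since $\mathrm{Reg}(W)$ is open and fibrewise nonempty, there are a countable, locally finite, closed cover $(C_i)$ of $S$ and nonempty open intervals $I_i$ such that each $i$ is of one of two kinds:

1. $C_i$ lies in the domain of $b_0$, and the graph of $b_0$ over $C_i\times I_i$ lies in $\mathrm{Reg}(W)$;
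2. $C_i\cap N=\emptyset$, and $C_i\times I_i\times\{y_i\}\subset\mathrm{Reg}(W)$ for some $y_i$.

Choose pairwise distinct points $a_i\in I_i$. The closed sets $C_i\times\{a_i\}$ are disjoint and form a locally finite collection. So there is a smooth $b$ that equals $b_0$ on $N\times\mathbb R$ and on the sets of the first kind, and equals $y_i$ on those of the second kind. This is the required extension. $\blacksquare$

**Corollary 5.2.** *There is an equivalence of $E_\infty$-spaces $\|\mathsf{Bord}_n^{\mathcal B}\|\simeq|\Psi_n|$.*

*Proof.* Restriction along the standard functor $\Delta^{\times n}\to\Theta_n$ is an equivalence from Segal $\Theta_n$-spaces to $n$-fold Segal spaces [Ha]. It commutes with the constant-diagram functors, and hence with their left adjoints, the colimit functors.

That functor is covered by $\delta\colon\mathsf{Int}^{\times n}\to\square_n$, which places $K_j$ at every vertex of height $j-1$. Localizations are cofinal, so Theorem A gives
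$$\|\mathsf{Bord}_n^{\mathcal B}\|\simeq\operatorname*{colim}_{K_1,\dots,K_n}|\mathcal G(\ell_{\delta(K_1,\dots,K_n)})|.$$
By Lemma 4.4(b), we may replace the terms by $|\Psi_n(K_1,\dots,K_n)|$. Now apply Proposition 5.1 for $k=n,\dots,1$. All the maps involved are natural in colourings. $\blacksquare$

### 5.2 Delooping

Regard $S^1=\mathbb R\cup\{\infty\}$ as a manifold, and point each $\Psi_n$ by the empty family. Define
$$\sigma\colon S^1\wedge\Psi_{n-1}\to\Psi_n$$
as follows. Given $a\colon S\to S^1$ and a family $W$, restrict $W$ to $a^{-1}(\mathbb R)$ and adjoin $a\circ p$ as a new first coordinate. The result is proper over $S\times\mathbb R^n$.

**Proposition 5.3.** *For $n\ge2$, the adjoint $|\Psi_{n-1}|\to\Omega|\Psi_n|$ of $\sigma$ is an equivalence.*

*Proof.* Put $D(K)=|\Psi_n(K)|$. Slides at the root show that $D$ inverts $\mathcal W$. They also show that $D(K)$ is unchanged on passing to germs along $\mathrm{hull}(K)\times\mathbb R^{n-1}$. By Lemma 4.5 with $k=1$, the functor $D$ defines a Segal space. Its realization is $|\Psi_n|$, by Proposition 5.1.

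We first show that every morphism of $D$ is invertible, by bending it in the $(x_1,x_2)$-plane. Let
$$A_0=[-7,-6],\qquad A_1=[-3,-2],\qquad A_2=[6,7].$$
After a slide, a given morphism is represented by a point $W$ of $\Psi_n(A_0\cup A_1)$ with $r_W\le1$ wherever $x_1\notin(-5,-4)$. Choose a smooth $\nu\ge0$ with $\nu(x)=|x|$ for $|x|\ge1$, and set
$$\phi_c(x)=(\tanh x_2-\nu(x_1)-c,\ -x_1,\ x_3,\dots,x_n),\qquad 0\le c\le6.$$
The Jacobian is $\operatorname{sech}^2x_2>0$, so $\phi_c^*W$ is defined. It satisfies $r\le1$ wherever the first component of $\phi_c$ avoids $(-5,-4)$. This happens:

- over $A_0\cup A_2$, for every $c$;
- over $A_1$, for $c=0$;
- everywhere, for $c=6$.

Thus $\phi_0^*W\in D(A_0\cup A_1\cup A_2)$ is a $2$-simplex. Its long edge is connected to $\phi_6^*W$, which comes from $D([-7,7])$ and is therefore degenerate.

Its first edge is connected to $W$ by pullback along
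$$\psi_t(x)=(x_1+t\tanh x_2,\ (1-t)x_2-tx_1,\ x_3,\dots,x_n),\qquad 0\le t\le1.$$
Indeed, the Jacobian is $1-t+t^2\operatorname{sech}^2x_2>0$, and the first component avoids $(-5,-4)$ over $A_0\cup A_1$. Moreover $\psi_1=\phi_0$ on $\{x_1<-1\}$, so the two pullbacks have the same germ along the hull.

Every morphism of $D$ therefore has a left inverse, and so all morphisms are invertible. Thus $D$ is a groupoid object. Groupoid objects in spaces are effective [HTT, §6.1], so
$$D(A_-\cup A_+)\simeq D(A_-)\times_{|\Psi_n|}D(A_+).$$
Hence the fibre of $D(A_-\cup A_+)\to D(A_-)\times D(A_+)$ over $(\emptyset,\emptyset)$ is $\Omega|\Psi_n|$.

Under this identification, the adjoint of $\sigma$ is the map $\sigma(0,-)$ together with two null-homotopies. They are given by $a\in[0,\infty]$ in $D(A_-)$ and by $a\in[-\infty,0]$ in $D(A_+)$. Both become constant on passing to germs. The map is then the equivalence of Lemma 4.7 for the constant function $\lambda=n$. $\blacksquare$

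### 5.3 Identifying the spectrum

For a $\mathcal B$-manifold $X$, let $\mathbb D(X^+)$ be the spectrum associated to the prespectrum $n\mapsto\mathrm{Map}_*(X^+,S^n)$. For a basic, $X^+$ has the homotopy type of a finite complex, and this is its usual dual.

**Proposition 5.4.** *The spectrum associated to $(|\Psi_n|,\sigma)$ is $\operatorname{colim}_{X\in\mathsf{Mfd}(\mathcal B)}\mathbb D(X^+)$.*

*Proof.* Let $P_n(X)(S)$ be the set of pairs consisting of an open set $W\subset S\times X$ and a conically smooth map $f\colon W\to\mathbb R^n$ such that $(p,f)\colon W\to S\times\mathbb R^n$ is proper.

If $f$ is only required to be continuous, such pairs are exactly the continuous maps $S\to\mathrm{Map}_*(X^+,S^n)$. Using a partition of unity, any continuous $f$ can be approximated within distance $1$ by a conically smooth map. This can be done relative to a closed subset of $S$ near which $f$ is already smooth. The straight-line homotopy remains proper, so Lemma A.2(c) gives
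$$|P_n(X)|\simeq\mathrm{Map}_*(X^+,S^n).$$

Fix a set of representatives for the $\mathcal B$-manifolds. Let $\mathsf M(S)$ be the category with these objects, whose morphisms are the structure-preserving open embeddings $S\times X\to S\times X'$ over $S$. Let $\mathsf C_n(S)$ be the category of elements of $P_n(-)(S)\colon\mathsf M(S)\to\mathsf{Set}$.

The realization of the nerve of $\mathsf C_n$ is the bar construction computing $\operatorname{colim}_X|P_n(X)|$. We claim that the functor $\mathsf C_n\to\Psi_n$ forgetting $X$ is a weak equivalence.

By zooming, neither side changes if we restrict from $\mathbb R^n$ to $B_\epsilon$. We may therefore pass to the colimit as $\epsilon\to0$, and then check the claim on stalks at $0\in\mathbb R^q$. The target becomes the groupoid of germs of families at $(0,0)\in\mathbb R^q\times\mathbb R^n$.

Fix such a germ $W$, and let $C$ be its compact fibre over $(0,0)$. By properness, preimages of neighbourhoods of $(0,0)$ form a neighbourhood basis of $C$. So the comma category over $W$ has the following description.

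- An object is a pair $(X,j)$, where $j$ is a germ along $C$ of a structure-preserving open embedding $W\to\mathbb R^q\times X$ over $\mathbb R^q$.
- A morphism $(X,j)\to(X',j')$ is a germ at $0\in\mathbb R^q$ of a family of structure-preserving open embeddings $e\colon X\to X'$ with $ej=j'$.

By Lemma 3.2(b), $C$ lies in a product chart $\kappa\colon U\times X_0\to W$. Each open neighbourhood $X\subset X_0$ of $C$ gives an object $(X,\kappa^{-1})$. Given any object $(X',j')$, the composite $j'\kappa$ is a morphism $(X,\kappa^{-1})\to(X',j')$ once $X$ is small enough. Any two such morphisms agree near $\{0\}\times C$, so they agree after shrinking $X$.

The comma category is thus cofiltered, and hence weakly contractible. Quillen's Theorem A and Lemma A.2(b) prove the claim.

Since $\emptyset$ is initial in $\mathsf{Mfd}(\mathcal B)$, the colimit is also a colimit of pointed spaces. Finally, the formula for $\sigma$ makes sense on each $P_n(X)$, where it is smash product with $S^1$. Our equivalences are therefore equivalences of prespectra. $\blacksquare$

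**Proposition 5.5.** *The functor $X\mapsto\mathbb D(X^+)$ on $\mathsf{Mfd}(\mathcal B)$ is left Kan extended from $\mathcal B$. In particular, its colimit is $\mathsf{MT}\mathcal B$.*

*Proof.* Fix $X$. We first show that $O\mapsto\mathbb D(O^+)$ is a cosheaf on $X$. It vanishes on $\emptyset$.

For open sets $O'\subset O$, Borsuk's homotopy extension theorem gives fibre sequences
$$\mathrm{Map}_*(O'^+,S^n)\to\mathrm{Map}_*(O^+,S^n)\to\mathrm{Map}_*((O\setminus O')^+,S^n),$$
compatible with suspension. The inclusions $O_1\cap O_2\subset O_1$ and $O_2\subset O_1\cup O_2$ have the same third term. Hence Mayer–Vietoris squares become pushouts of spectra.

For a directed union, compose with a pointed self-map of $S^n$ that is homotopic to the identity and collapses a neighbourhood of $\infty$. This deforms any compact family of maps to one supported in a single member of the union, without enlarging supports. So directed unions are preserved, and we have a cosheaf.

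Let $\mathcal V$ be the poset of open subsets of $X$ isomorphic to basics. Those containing a given point form a cofiltered poset, so $\operatorname{colim}_{\mathcal V}V\to X$ is a stalkwise equivalence of sheaves on $X$. Since $X$ is paracompact and finite-dimensional, it is an equivalence [HTT, Theorem 7.2.3.6 and §7.2.1]. Therefore
$$\operatorname*{colim}_{V\in\mathcal V}\mathbb D(V^+)\simeq\mathbb D(X^+).\tag{2}$$

Now fix $U\in\mathcal B$. Let $E_V\subset\mathsf M(U,X)$ consist of the families of embeddings that send the origin into $V$. Lemma A.3 gives $\operatorname{colim}_V|E_V|\simeq|\mathsf M(U,X)|$.

The inclusion $\mathsf M(U,V)\to E_V$ is a weak equivalence. Indeed, zooming in the Euclidean and radial coordinates lets us replace $U$ on both sides by smaller and smaller neighbourhoods of the origin. In the colimit, the inclusion becomes a stalkwise bijection.

Hence the presheaf on $\mathcal B$ represented by $X$ is the colimit of the presheaves represented by the $V\in\mathcal V$. The left Kan extension at $X$ is then the left side of (2). $\blacksquare$

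*Proof of Theorem C.* Corollary 5.2 and Propositions 5.3–5.5 give
$$\|\mathsf{Bord}_n^{\mathcal B}\|\simeq|\Psi_n|\simeq\Omega^{\infty-n}\mathsf{MT}\mathcal B\qquad(n\ge1).$$
The map $\sigma$ respects colourings, so disjoint union makes this spectrum a commutative monoid for the cartesian product of spectra. Such a structure is unique. The equivalence therefore respects the $E_\infty$-structures. $\blacksquare$

### 5.4 Invertible stratified field theories

A functor to an $\infty$-groupoid factors uniquely through the classifying space. Theorem C thus has the following consequence.

**Corollary 5.6.** *Let $A$ be a connective spectrum and let $n\ge1$. The space of symmetric monoidal functors $\mathsf{Bord}_n^{\mathcal B}\to\Omega^\infty A$ is*
$$\mathrm{Map}(\tau_{\ge0}\Sigma^n\mathsf{MT}\mathcal B,\,A).$$

**Example 5.7.** Suppose that every basic in $\mathcal B$ is homeomorphic to $\mathbb R^d$, as in [FdA]. Every collapse map then has degree $\pm1$. So $U\mapsto\mathbb D(U^+)$ is a stable spherical fibration of rank $-d$ over the classifying space of $\mathcal B$, and $\mathsf{MT}\mathcal B$ is its Thom spectrum.

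**Example 5.8.** Take $\mathcal B=\mathsf{Bsc}_1^{\mathcal S_0}$. Its objects $\mathbb R$ and $\mathsf C(S^0)$ each have endomorphism space equivalent to $O(1)$. The space of embeddings of the first into the second has four contractible components, permuted freely and transitively by $O(1)\times O(1)$. Hence
$$\mathsf{MT}\mathcal B\simeq MTO(1)\sqcup_{S^{-1}}MTO(1)\simeq MTO(1)\vee\Sigma^\infty_+BO(1).$$
The splitting comes from the fold map and the cofibre sequence $S^{-1}\to MTO(1)\to\Sigma_+^\infty BO(1)$.

## 6. Future outlook

Two questions are not addressed here. The first concerns tangential structures with non-discrete fibres, such as framings. The definition of $\mathsf{MT}\mathcal B$ makes sense for them, but Lemma 3.5 would need a homotopy-coherent version. The second is the universal property. We have not proved that $\mathsf{Bord}_n^{\mathcal B}$ has all adjoints, or that it satisfies a cobordism hypothesis with singularities. Corollary 5.6 determines what any such statement must say about invertible theories.

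## Appendix A. Auxiliary background

**Lemma A.1** [HA, Theorem A.3.1]. *Let $a\mapsto U_a$ be a functor from a poset to the open subsets of a space $Y$. If $\{a:y\in U_a\}$ is weakly contractible for every $y\in Y$, then $\operatorname{colim}_aU_a\to Y$ is a weak equivalence.*

For a presheaf of spaces $F$ on smooth manifolds, put $|F|=\operatorname{colim}_{\Delta^{\mathrm{op}}}F(\mathbb A^\bullet)$, where $\mathbb A^p$ is the affine $p$-simplex. This functor preserves colimits and finite products, and sends a manifold to its homotopy type. We call a map $u$ a *weak equivalence* if $|u|$ is an equivalence. The following criteria are standard.

**Lemma A.2.** *A map $u\colon E\to F$ is a weak equivalence in each of the following cases.*

*(a) It has an inverse up to smooth homotopy.*

*(b) It is an equivalence on stalks at $0\in\mathbb R^q$ for every $q$.*

*(c) Both $E$ and $F$ are sheaves of sets, and the following holds for every closed $A\subset S$. Each element of $F(S)$ with a given lift near $A$ is concordant, relative to $A$, to the image of an element extending that lift.*

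*(d) For every map $S\to F$ from a manifold, $E\times_FS\to S$ is a weak equivalence.*

*Proof.* Part (a) holds because $|\mathbb R|\simeq *$. For (b), Lemma A.1 shows that $|-|$ inverts covering sieves, so it factors through sheafification. Equivalences of sheaves on a manifold are detected on stalks [HTT, §§7.2.1, 7.2.3]. Part (c) is [MW, Proposition 2.18]. For (d), write $F$ as a colimit of representables and use the universality of colimits. $\blacksquare$

**Lemma A.3.** *Suppose that each $W\in E(S)$ determines open sets $S_a(W)\subset S$, increasing in an element $a$ of a poset and compatible with pullback. Define $E_a\subset E$ by the condition $S_a(W)=S$. If $\{a:s\in S_a(W)\}$ is weakly contractible for all $W$ and $s$, then $\operatorname{colim}_a|E_a|\simeq|E|$.*

*Proof.* We have $E_a\times_ES=S_a(W)$. Apply Lemmas A.1 and A.2(d). $\blacksquare$

**Lemma A.4.** *For maps of stacks $E\to G\leftarrow F$, put $G^{\mathbb R}=G(-\times\mathbb R)$. Then evaluation at $0$ and $1$ gives*
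$$|E\times_GG^{\mathbb R}\times_GF|\simeq|E|\times_{|G|}|F|.$$

*Proof.* By [BBP, §3 and Proposition 4.2], realization preserves homotopy pullbacks along $G^{\mathbb R}\to G\times G$. The inclusion of constant paths $G\to G^{\mathbb R}$ is a smooth homotopy equivalence. $\blacksquare$

## References

[AFT] D. Ayala, J. Francis, H. L. Tanaka, *Local structures on stratified spaces*, Adv. Math. 307 (2017); arXiv:1409.0501.

[BBP] D. Berwick-Evans, P. Boavida de Brito, D. Pavlov, *Classifying spaces of infinity-sheaves*, Algebr. Geom. Topol. 24 (2024); arXiv:1912.10544.

[BM] M. Bökstedt, I. Madsen, *The cobordism category and Waldhausen's K-theory*, Contemp. Math. 617 (2014).

[CRS] N. Carqueville, I. Runkel, G. Schaumann, *Orbifolds of n-dimensional defect TQFTs*, Geom. Topol. 23 (2019).

[CS] D. Calaque, C. Scheimbauer, *A note on the $(\infty,n)$-category of cobordisms*, Algebr. Geom. Topol. 19 (2019).

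[FdA] D. Freire de Andrade, *An $(\infty,1)$-category of conically smooth stratified bordisms*, PhD thesis, Instituto Superior Técnico, 2026; arXiv:2611.19459.

[Ge] J. Genauer, *Cobordism categories of manifolds with corners*, arXiv:0810.0581.

[GMTW] S. Galatius, I. Madsen, U. Tillmann, M. Weiss, *The homotopy type of the cobordism category*, Acta Math. 202 (2009).

[GP1] D. Grady, D. Pavlov, *Extended field theories are local and have classifying spaces*, arXiv:2011.01208.

[GP2] D. Grady, D. Pavlov, *The geometric cobordism hypothesis*, arXiv:2111.01095.

[GP3] D. Grady, D. Pavlov, *Higher categories of bordisms with geometric structures*, arXiv:2605.03453.

[GRW] S. Galatius, O. Randal-Williams, *Monoids of moduli spaces of manifolds*, Geom. Topol. 14 (2010).

[Ha] R. Haugseng, *On the equivalence between $\Theta_n$-spaces and iterated Segal spaces*, Proc. Amer. Math. Soc. 146 (2018).

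[HA] J. Lurie, *Higher Algebra*, 2017.

[Hin] V. Hinich, *Dwyer–Kan localization revisited*, arXiv:1311.4128.

[Hir] P. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.

[HN] R. Haugseng, T. Nikolaus, *Unfolding of symmetric monoidal $(\infty,n)$-categories*, arXiv:2611.01994.

[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[KSW] E. Karlsson, C. Scheimbauer, T. Walde, *Assembly of constructible factorization algebras*, preprint.

[Lu] J. Lurie, *On the classification of topological field theories*, Current Developments in Mathematics 2008.

[Ma] N. Masuda, *The algebra of categorical spectra*, arXiv:2605.03114.

[MG] A. Mazel-Gee, *The universality of the Rezk nerve*, Algebr. Geom. Topol. 19 (2019).

[MW] I. Madsen, M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007).

[Pen] K. Peng, *Defect TQFTs, the generalized cobordism hypothesis, and algebraic K-theory*, arXiv:2610.41105.

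[Per] N. Perlmutter, *Cobordism categories of manifolds with Baas–Sullivan singularities*, Parts I and II, arXiv:1212.6422 and arXiv:1306.4045.

[Re] C. Rezk, *A Cartesian presentation of weak n-categories*, Geom. Topol. 14 (2010).

[SP] C. Schommer-Pries, *Invertible topological field theories*, arXiv:1712.08029.

[St] W. Stewart, PhD thesis, 2024; see also *Relative dualizability and the cobordism hypothesis for defects*, arXiv:2609.32723.
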